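\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\ts}{\medskip\noindent{\bf Proof.}\ }
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\CC}{{\bf C}}
\newcommand{\Ql}{\overline{\bf Q}_\ell}
\newcommand{\gp}{{\mathfrak p}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\End}{{\rm End}}

\begin{document}

\title{Weil classes and the Tate conjecture for abelian sixfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian sixfold over a finitely generated field of characteristic $p>0$ whose geometric endomorphism algebra is an imaginary quadratic field $K$. We prove the Tate conjecture for all powers of $A$, with two explicit kinds of exception. If $p$ is inert or ramified in $K$, the Weil classes of $A$ are Tate classes, whatever the action of $K$ on the tangent space. We show that they are algebraic when the $\ell$-adic hermitian forms of $A$ are split. The proof lifts an isogenous variety to a sixfold of Weil type, where Markman's theorem applies. The monodromy group is determined from the slopes of Frobenius, so no genericity assumption is needed.
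\end{abstract}

\maketitle

This paper concerns abelian varieties over finitely generated fields of characteristic $p$ whose geometric endomorphism algebra is an imaginary quadratic field $K$. Over finite fields the Tate conjecture for abelian varieties now follows, by work of Milne, from the Hodge conjecture for CM abelian varieties, see \cite{O1}, \cite{Mi}. Our varieties are not of CM type, so that result does not apply to them. The Tate conjecture for divisors is due to Zarhin and Mori, see \cite{Z}, and abelian fourfolds are treated by Broe and Jiang \cite{BJ}. We consider sixfolds.

The main result is Theorem \ref{main}. It gives the Tate conjecture for all powers of such a sixfold, unless the sixfold is balanced and not split (see \ref{slopes} and \ref{disc}) or has one of three Newton polygons. Theorem \ref{prod} treats products with varieties of smaller dimension and with supersingular elliptic curves. Every $K$ and every $p$ is allowed, including $p=2$ and the ramified primes. For inert $p$ these results cover families of signature $(5,1)$ and $(4,1)$. As far as we know, the corresponding case of the Hodge conjecture is open for general $K$, see \ref{ex}.

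All the exceptional cycles we use are specializations of those found by Markman \cite{Ma}. To reach them we show in section \ref{lifting} that, after an isogeny, one can choose the signature of a lift. Lifting up to isogeny goes back to Honda and Zink \cite{Zi}, see also \cite{CCO}. For exceptional classes on fourfolds over finite fields we refer to Ancona \cite{An} and Broe \cite{B}. In section \ref{mono} we determine the monodromy group with Serre's method of Frobenius tori, cf.\ \cite{P}.

We do not settle the excluded cases. A proof of the algebraicity of Weil classes on split eightfolds, which would remove the first exception, was announced in \cite{O2} and then withdrawn. We make no use of it.

\section{Weil classes}

\subsection{Definitions.}
Let $\kappa$ be an algebraically closed field of characteristic $p>0$ and let $\ell\neq p$ be a prime. We write $H^i(X)$ for \'etale cohomology with coefficients in $\Ql$. After trivializing the Tate twist, we call a class algebraic if it is a linear combination of cycle classes.

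Let $K$ be an imaginary quadratic field, with embeddings $\sigma,\bar\sigma$ in $\Ql$, and fix $\iota\in K^*$ with $\bar\iota=-\iota$. A $K$-variety is an abelian variety $A$ with a unital homomorphism $K\rightarrow\End^0(A)=\End(A)\otimes\QQ$. Let $m=\dim A$. Traces of endomorphisms are rational, so the two eigenspaces in
$$
H^1(A)=V_\sigma\oplus V_{\bar\sigma}
$$
have dimension $m$. Let $w_\sigma(A)$ and $w_{\bar\sigma}(A)$ be generators of $\wedge^mV_\sigma$ and $\wedge^mV_{\bar\sigma}$. They span the space $W(A)\subset H^m(A)$ of Weil classes. Their product is non-zero, and we may take $w_\sigma(A\times B)=w_\sigma(A)\otimes w_\sigma(B)$.

A polarization of a $K$-variety is always assumed to induce complex conjugation on $K$. Such polarizations exist: if $\lambda$ is any polarization, take a multiple of $\iota\bar\iota\lambda+\iota^*\lambda$.

\subsection{Slopes.}\label{slopes}
Let $\gp$ be a prime of $K$ over $p$. The $p$-divisible group $A[\gp^\infty]$, defined up to isogeny, has height $m[K_\gp:\QQ_p]$. We list its slopes, dividing the multiplicities by $[K_\gp:\QQ_p]$. This gives numbers $s_1,\ldots,s_m\in[0,1]$, the {\em $\gp$-slopes} of $A$. An \'etale group has slope $0$. The $\bar\gp$-slopes are the $1-s_i$.

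We say that $A$ is {\em balanced} if $\sum s_i=m/2$. This is automatic if $p$ does not split in $K$, since then $\gp=\bar\gp$. If $p$ splits, it means that $A[\gp^\infty]$ has dimension $m/2$.

The break points of a Newton polygon are integral. Hence a $\gp$-slope $s$ of multiplicity $\mu$ satisfies
\begin{equation}\label{int}
2\mu\,(s-\tfrac12)\in\ZZ.
\end{equation}

\subsection{Discriminants.}\label{disc}
Let $(A,\lambda)$ be a polarized $K$-variety of dimension $2n$. For each prime $\ell\neq p$, the Weil pairing on the rational Tate module is ${\rm Tr}(\iota h_\ell)$ for a unique hermitian form $h_\ell$ over $K_\ell=K\otimes\QQ_\ell$. Put
$$
\delta_\ell=(-1)^n\det h_\ell\;\in\;\QQ_\ell^*/N(K_\ell^*).
$$
As the rank is even, $\delta_\ell$ does not change when $\iota$, $\lambda$ or the trivialization of $\QQ_\ell(1)$ is rescaled. We call $(A,\lambda)$ {\em split} if $\delta_\ell=1$ for all $\ell\neq p$. If $\End^0(A)=K$, the polarization is unique up to a scalar, so this is a property of $A$.

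Over $\CC$ the same definition gives a hermitian form on $H_1(A,\QQ)$ and a class $\delta\in\QQ^*/N(K^*)$, with local components $\delta_\ell$ at all primes. The signature $(r,s)$ of this form is given by the dimensions of the eigenspaces of $K$ on the tangent space, and $\delta$ has sign $(-1)^{n+s}$, cf.\ \cite{vG}. One says that $A$ is of Weil type if $r=s=n$. We use these notions over any field of characteristic zero, by descending to a finitely generated subfield and embedding it in $\CC$.

\subsection{Theorem.}\label{markman} (Markman \cite{Ma}.)
Let $A$ be a polarized complex $K$-variety of Weil type. If $\dim A=4$, or if $\dim A=6$ and $\delta=1$, then the Weil classes of $A$ are algebraic.

\medskip\noindent
In \cite{Ma} the discriminant is the determinant of the hermitian form, so these sixfolds are the ones of discriminant $-1$.

\section{Lifting to Weil type}\label{lifting}

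\subsection{}\label{types}
We denote by $R$ the ring of integers in a finite extension of the fraction field of the Witt vectors of $\kappa$. We enlarge $R$ when necessary. Until \ref{lift} we assume that $K_p=K\otimes\QQ_p$ is a field.

A $K_p$-group is a $p$-divisible group $Y$, over $\kappa$ or over $R$, with a unital homomorphism $K_p\rightarrow\End^0(Y)$. We let $Y^*$ be the dual group $Y^\vee$, on which $x\in K_p$ acts as $\bar x^\vee$. A pairing on $Y$ is a $K_p$-linear quasi-isogeny $\lambda:Y\rightarrow Y^*$ with $\lambda^\vee=-\lambda$. The group $Y\times Y^*$ has a standard pairing for which both factors are isotropic.

A $K_p$-group $\cY$ over $R$ has a type $(a,b)$. These are the multiplicities of the two embeddings $\tau,\bar\tau$ of $K_p$ in ${\rm Lie}(\cY)[1/p]$. Suppose that $\cY$ has height $2h$. By the Hodge--Tate decomposition, $\cY^\vee$ with the action $x\mapsto x^\vee$ has type $(h-a,h-b)$. Thus $\cY^*$ has type $(h-b,h-a)$, and
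\begin{equation}\label{hyp}
\cY\times\cY^*\quad\mbox{has type}\quad(h+a-b,\;h+b-a).
\end{equation}

Over $\kappa$, isoclinic groups of the same height $e$ and the same dimension are isogenous. Their endomorphism algebra is central simple of degree $e$ over $\QQ_p$. In particular an isoclinic $K_p$-group has even height. By the Skolem--Noether theorem, two isoclinic $K_p$-groups of the same height and dimension are $K_p$-linearly isogenous.

\subsection{Lemma.}\label{small}
Let $Y$ be a $K_p$-group over $\kappa$ with all slopes $<1/2$. Write $\dim Y=a+b$ with integers $a,b\geq0$. Then $Y$ is $K_p$-linearly isogenous to the special fibre of a $K_p$-group over $R$ of type $(a,b)$.

\ts
We may assume that $Y$ is isoclinic, of height $2h$. Then $a+b<h$. Let $L$ be a field extension of $K_p$ of degree $h$. Choose a set $\Phi$ of embeddings $L\rightarrow\overline\QQ_p$, of which $a$ extend $\tau$ and $b$ extend $\bar\tau$.

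There is a $p$-divisible group $\cY$ of height $2h$ with an action of $L$, such that $L$ acts on its Lie algebra through $\Phi$, cf.\ \cite{CCO}. We recall the construction. Take a totally real field with a completion isomorphic to $L$. Let $M$ be its composite with an imaginary quadratic field in which $p$ splits. Then $M$ has a place $v\neq\bar v$ with $M_v=L$. No two of the embeddings of $M$ which induce $v$ are complex conjugate, so some CM type of $M$ meets this set of embeddings exactly in $\Phi$. An abelian variety of that CM type has potentially good reduction, and we let $\cY$ be the $v$-part of its $p$-divisible group.

As a $K_p$-group, $\cY$ has type $(a,b)$. The field $L$ acts on each isoclinic part of $\cY_\kappa$, so each non-zero part has height at least $2h$. Hence $\cY_\kappa$ is isoclinic. It has the height and the dimension of $Y$, and \ref{types} gives the isogeny.
\qed

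\subsection{Lemma.}\label{half}
Let $Z$ be a $K_p$-group over $\kappa$ of slope $1/2$ and height $2t$, with a pairing. Let $0\leq r\leq t$. Then there is a $K_p$-group with a pairing over $R$, of type $(r,t-r)$, whose special fibre is quasi-isogenous to $Z$, compatibly with $K_p$ and with the pairings.

\ts
Let $\cG$ be the $p$-divisible group of an elliptic curve over $R$ with CM by $K$, of type $(1,0)$. Let $\lambda_0$ be the pairing given by its principal polarization. Since $p$ does not split in $K$, the special fibre $G$ has slope $1/2$. By \ref{types} we may take $Z=G^t$.

The centralizer of $K_p$ in $\End^0(Z)$ is $M_t(K_p)$, and the product pairing induces conjugate transposition on it. Therefore the given pairing is the product pairing composed with an invertible hermitian matrix. Diagonalizing this matrix, we write $Z$ as an orthogonal sum of groups $(G,c_i\lambda_0)$ with $c_i\in\QQ_p^*$. Each of these has the lift $(\cG,c_i\lambda_0)$, of type $(1,0)$.

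Let $\overline\cG$ be $\cG$ with the conjugate action of $K_p$. It has type $(0,1)$, and $\lambda_0$ is a pairing on it. By the case $t=1$ of what we just proved, its special fibre is quasi-isogenous to $(G,c\lambda_0)$ for some $c\in\QQ_p^*$. Thus $(G,c_i\lambda_0)$ also has the lift $(\overline\cG,c_ic^{-1}\lambda_0)$. We use the first lift for $r$ summands and the second lift for the others.
\qed

\subsection{Proposition.}\label{lift}
Let $p$ be any prime, and let $(A,\lambda)$ be a balanced polarized $K$-variety of dimension $2n$ over $\kappa$. Then there are a polarized abelian scheme $\cA$ over $R$ with a compatible action of $K$, and a $K$-linear isogeny $A\rightarrow\cA_\kappa$ which pulls the polarization back to a multiple of $\lambda$. They can be chosen so that the generic fibre of $\cA$ satisfies one of the following:
\begin{enumerate}
\item[(i)] it has signature $(n,n)$;
\item[(ii)] it has signature $(n+1,n-1)$, and $\delta_p=1$.
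\end{enumerate}

\ts
We first lift $X=A[p^\infty]$, with its pairing, up to quasi-isogeny.

If $p$ splits, the polarization identifies $X$ with $Y\times Y^\vee$, where $Y=A[\gp^\infty]$ has height $2n$ and dimension $n$. Deformations of $p$-divisible groups are unobstructed, so $Y$ has a lift $\cY$. The group $\cX=\cY\times\cY^\vee$ has type $(n,n)$.

If $p$ does not split, write $X\sim Y\times Z\times Y'$, where the factors have slopes $<1/2$, $=1/2$ and $>1/2$. They are stable under $K_p$. Comparing slopes, we see that $\lambda$ maps $Y$, $Z$, $Y'$ to $Y'^*$, $Z^*$, $Y^*$ respectively. Thus $X$ is the orthogonal sum of $Z$ and of $Y\times Y^*$ with its standard pairing. Let $2h$ and $2t$ be the heights of $Y$ and $Z$. Then $t=2n-2h$ is even.

By Lemma \ref{small} we lift $Y$ to a group $\cY$ of type $(a,b)$ with $a-b\in\{0,1\}$. By (\ref{hyp}), $\cY\times\cY^*$ has type $(h,h)$ or $(h+1,h-1)$. We let $\cX$ be its orthogonal sum with a lift of $Z$ from Lemma \ref{half}, chosen as follows.
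\begin{itemize}
\item If $a=b$, we lift $Z$ with type $(t/2,t/2)$.
\item If $a=b+1$ and $t>0$, we lift $Z$ with type $(t/2-1,t/2+1)$.
\end{itemize}
In both cases $\cX$ has type $(n,n)$. In the remaining case $a=b+1$ and $t=0$, so $\cX=\cY\times\cY^*$ has type $(n+1,n-1)$. The rational Tate module of $\cY$ is then a totally isotropic $K_p$-subspace of dimension $n$ in that of $\cX$. The hermitian form is therefore hyperbolic, and $\delta_p=1$.

It remains to algebraize. After rescaling the pairing of $\cX$, we may assume that the quasi-isogeny $\phi:X\rightarrow\cX_\kappa$ is an isogeny. Let $A'=A/\ker\phi$, so that $A'[p^\infty]=\cX_\kappa$. Let $\lambda'$ be the $\QQ$-polarization of $A'$ which pulls back to $\lambda$. For a sufficiently divisible integer $N>0$, both $N\iota$ and $N\lambda'$ are homomorphisms, and the maps they induce on $p$-divisible groups lift to $\cX$. By the Serre--Tate theorem, $(A',N\iota,N\lambda')$ lifts to a formal abelian scheme over $R$ with $p$-divisible group $\cX$. This formal scheme is polarized, so it is algebraic by Grothendieck's existence theorem.
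\qed

\subsection{Corollary.}\label{splitlift}
If moreover $(A,\lambda)$ is split, then the generic fibre of $\cA$ is of Weil type and has $\delta=1$.

\ts
For $\ell\neq p$ the two fibres of $\cA$ have the same $\ell$-adic hermitian form, so $\delta$ is a local norm at every such $\ell$. By the product formula, the number of places where $\delta$ is not a local norm is even. In case (ii) of the proposition, $\delta$ is a local norm at $p$ and is negative, so there would be exactly one such place. Hence we are in case (i). Then $\delta$ is positive, so it is a local norm at $p$ too. By Hasse's norm theorem, $\delta=1$.
\qed

\section{Algebraicity of Weil classes}

\subsection{Supersingular curves.}\label{ss}
Let $E$ be a supersingular elliptic curve over $\kappa$. Then $\End^0(E)$ is the quaternion algebra ramified at $p$ and $\infty$, and $\End(E)\otimes\Ql$ maps onto $\End(H^1(E))$. In particular all classes in $H^2(E\times E)$ are algebraic.

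If $p$ does not split in $K$, we can write $\End^0(E)=K\oplus Kj$ with $jx=\bar xj$, and this makes $E$ a $K$-variety. The rational number $\epsilon=j^2$ is negative, and it is a local norm from $K$ at every prime $\ell\neq p$.

\subsection{Theorem.}\label{weil}
Let $A$ be a $K$-variety over $\kappa$. The classes in $W(A)$ are algebraic in each of the following cases:
\begin{enumerate}
\item $A$ is a balanced sixfold with a split polarization;
\item $p$ does not split in $K$ and $A=B\times E$, where $B$ is any $K$-variety of dimension five;
\item $A$ is a balanced fourfold.
\end{enumerate}

\ts
(1) Let $\cA$ be as in Corollary \ref{splitlift}. By Theorem \ref{markman}, the Weil classes of its geometric generic fibre are algebraic. Here we use that the span of the cycle classes does not change under extension of algebraically closed fields. Specialization is an isomorphism on cohomology, it commutes with $K$, and it takes cycle classes to cycle classes. So the classes in $W(\cA_\kappa)$ are algebraic, and we pull them back to $A$.

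(2) Choose polarizations $\lambda_B$ and $\lambda_E$. By Proposition \ref{lift}, the discriminants $\delta_\ell$ of $\lambda_B\times\lambda_E$ are all represented by one rational number $\delta$. Put $c=\delta$ if $\delta>0$, and $c=\epsilon\delta$ if $\delta<0$. Then $c>0$, and $c\delta$ is a local norm at every $\ell\neq p$. Replacing $\lambda_E$ by $c\lambda_E$ multiplies each $\delta_\ell$ by $c$. Hence a multiple of $\lambda_B\times c\lambda_E$ is a split polarization, and (1) applies.

(3) If $p$ splits, the proof of Proposition \ref{lift} gives a lift of Weil type, and we conclude as in (1). If $p$ does not split, then $w_\sigma(A)\otimes w_\sigma(E^2)$ is algebraic by (2). We multiply it by the pull-back of the algebraic class $w_{\bar\sigma}(E^2)$ and push forward to $A$. The result is a non-zero multiple of $w_\sigma(A)$. The same argument applies to $\bar\sigma$.
\qed

\subsection{Remark.}
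The device of adding a factor to adjust the discriminant, and then integrating over that factor, is due to Schoen \cite{S}. Case (3) is included only for use in Theorem \ref{prod}; for fourfolds see \cite{BJ}.

\section{Monodromy}\label{mono}

\subsection{}\label{setup}
From now on $k$ is a finitely generated field of characteristic $p$ and $\kappa=\bar k$. Cohomology and endomorphisms are taken over $\kappa$. The Tate conjecture over a finite extension of $k$ implies the conjecture over $k$, so we enlarge $k$ freely.

We may assume that $E$ is defined over a finite subfield of $k$ and that its Frobenius endomorphism is a positive integer. The Galois group of $k$ then acts on $H^1(E)$ by a character $\eta$ with $\eta^2=\Ql(-1)$.

Let $A$ be an abelian variety of dimension $m$ over $k$ with $\End^0(A)=K$. We may assume that the ring of integers of $K$ acts on $A$ over $k$. Put $U=V_\sigma\otimes\eta^{-1}$. A polarization gives
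$$
H^1(A)\otimes\eta^{-1}=U\oplus U^*.
$$
Let $G\subset GL(U)$ be the Zariski closure of the image of the Galois group. We may assume that $G$ is connected, and we let $H$ be its derived group.

The theorem of Zarhin and Mori \cite{Z} states that the rational Tate module of an abelian variety over $k$ is semisimple, and that the equivariant maps between Tate modules are spanned by homomorphisms. It follows that $U$ is irreducible and that $U\not\cong U^*$. In particular $H$ acts irreducibly on $U$. Moreover $k$ is infinite if $m>1$, since $G$ is then not commutative.

\subsection{Frobenius elements.}\label{frob}
Spread $A$ out to an abelian scheme over a smooth variety $S$ with function field $k$. After shrinking $S$, the $\gp$-slopes are the same for all fibres. Let $x\in S$ be a closed point with residue field of order $q$, and let $\pi$ be the Frobenius endomorphism of $A_x$. We have
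$$
{\rm Tr}(\pi^i\,|\,V_\sigma)=\tfrac12\left({\rm Tr}(\pi^i)+\sigma(\iota)^{-1}{\rm Tr}(\iota\pi^i)\right),
$$
where the traces on the right are taken on $H^1(A_x)$ and are rational. So the characteristic polynomial of $\pi$ on $V_\sigma$ comes from a polynomial $P_x\in K[T]$, and $P_x\bar P_x$ is its characteristic polynomial on $H^1(A_x)$.

Let $\alpha_1,\ldots,\alpha_m\in\overline\QQ$ be the roots of $P_x$. They have absolute value $q^{1/2}$ at the archimedean places, and they are units at the finite places prime to $p$. At a place $v$ over $\gp$, the numbers $v(\alpha_i)/v(q)$ are the $\gp$-slopes, in some order. If $p$ does not split, this holds because $P_x$ and $\bar P_x$ have the same Newton polygon. If $p$ splits, it follows from the same trace formula for the Dieudonn\'e module of $A_x[\gp^\infty]$.

The Frobenius element $g_x\in G$ has eigenvalues $\alpha_iq^{-1/2}$. If $k$ is infinite, the conjugacy classes of the $g_x$ are Zariski dense in $G$, by Chebotarev's theorem.

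\subsection{Lemma.}\label{det}
Let $m>1$. If $A$ is balanced, then $G=H\subset SL(U)$. If $A$ is not balanced, then the determinant is non-trivial on $G$.

\ts
The number $\det g_x$ lies in $K$ and is a unit away from $p$. Its valuation at $\gp$ is $v(q)(\sum s_i-m/2)$. This proves the second assertion. If $A$ is balanced, $\det g_x$ is a unit of $K$, so its twelfth power is $1$. Thus $\det^{12}=1$ on $G$, and $\det=1$ since $G$ is connected. The centre of $G$ consists of scalars, so it is finite. As $G$ is reductive, $G=H$.
\qed

\subsection{Lemma.}\label{shapes}
Let $m=6$ and suppose that $H\neq SL(U)$. Subtract from the $\gp$-slopes their mean. Then one of the following holds for the resulting six numbers.
\begin{enumerate}
\item[(i)] They are not all zero and they are symmetric about $0$. Moreover $U$ is a self-dual representation of $H$.
\item[(ii)] They are $2a,\ 2b,\ 2c,\ a+b,\ a+c,\ b+c$.
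\item[(iii)] They are $a\pm t,\ b\pm t,\ c\pm t$, with $t>0$.
\end{enumerate}
In (ii) and (iii), $a\geq b\geq c$ are not all zero and $a+b+c=0$.

\ts
The connected irreducible proper subgroups of $SL_6$ are
$$
Sp_6,\quad SO_6,\quad SL_2\otimes SO_3,\quad S^5SL_2,\qquad S^2SL_3,\qquad SL_2\otimes SL_3,
$$
where $S^i$ denotes the image in a symmetric power. The first four are self-dual. In each case the six weights are distinct.

A quotient $\alpha_i/\alpha_j$ has degree at most $2\cdot6!$ over $\QQ$. If it is a root of unity, its order thus divides an integer $N$ which does not depend on $x$. The set of $g\in G$ for which $g^N$ has distinct eigenvalues is open, non-empty and stable under conjugation. So we can choose $x$ such that no $\alpha_i/\alpha_j$ with $i\neq j$ is a root of unity. By \ref{frob} and Kronecker's theorem, each of these quotients is a non-unit at some place over $p$. In particular the $\gp$-slopes are not all equal.

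The element $g_x$ is a scalar multiple of an element of $H$. Taking valuations of its eigenvalues, we get (i) for the first four groups and (ii) for $S^2SL_3$.

For $SL_2\otimes SL_3$ we get, at each place $v$ over $p$, numbers $a_v\pm t_v$, $b_v\pm t_v$, $c_v\pm t_v$ with $a_v+b_v+c_v=0$. Up to order and a common sign, this list does not depend on $v$. By the choice of $x$, some $t_v$ is non-zero and some triple $(a_u,b_u,c_u)$ is non-zero. Suppose that the two never happen at the same place. Then the list has two values of multiplicity three at $v$, while all its multiplicities are even at $u$. This is impossible. So both happen at one place, and we get (iii), since that condition is stable under a change of sign.
\qed

\subsection{Proposition.}\label{big}
Let $\End^0(A)=K$, let $A$ be balanced and let $m\leq6$. Then $G=SL(U)$ and $m\geq3$.

\ts
A balanced elliptic curve is supersingular, so $m>1$. By Lemma \ref{det}, $G=H$ is semisimple, and by \ref{setup} the representation $U$ is irreducible and not self-dual. For $m\leq5$ this forces $m\geq3$ and $G=SL(U)$.

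Let $m=6$. Case (i) of Lemma \ref{shapes} is excluded, and we show that (ii) and (iii) contradict (\ref{int}). The six numbers are the $s_i-1/2$, so they lie in $[-1/2,1/2]$. By (\ref{int}), a number $y$ of multiplicity one satisfies $2y\in\ZZ$, and a number of multiplicity two satisfies $4y\in\ZZ$. These conditions are stable under a change of sign, so we may assume $a>b$. The largest number is then positive and has multiplicity one, so it equals $1/2$. If also $b>c$, the smallest number equals $-1/2$ for the same reason.

In case (ii) we thus have $a=1/4$. If $b>c$, then $c=-1/4$ and $b=0$, and the number $a+b=1/4$ has multiplicity one. If $b=c$, then $b=-1/8$, and $a+b=1/8$ has multiplicity two. Both are impossible.

In case (iii) we have $a+t=1/2$, with $0<a<1/2$ and $0<t<1/2$. Suppose that $b>c$. Then $c=-a$ and $b=0$. The number $b+t=t$ has multiplicity one unless $a-t=t$, in which case $t=1/6$ has multiplicity two. Both are impossible. Suppose finally that $b=c=-a/2$. The smallest number is $-a/2-t=(a-1)/2$, and it has multiplicity two. This gives $2a\in\ZZ$, which is again impossible.
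\qed

\subsection{Proposition.}\label{unb}
Let $A$ be a sixfold with $\End^0(A)=K$ which is not balanced. Then $G=GL(U)$, unless for one of the primes $\gp$ over $p$ the $\gp$-slopes are
\begin{equation}\label{exc}
(\tfrac13,\tfrac13,\tfrac13,0,0,0),\qquad(\tfrac23,\tfrac23,\tfrac23,0,0,0)\qquad{\rm or}\qquad(1,\tfrac12,\tfrac12,0,0,0).
\end{equation}

\ts
By Lemma \ref{det} it suffices to show that $H=SL(U)$. The prime $p$ splits, and we choose $\gp$ such that $Y=A[\gp^\infty]$ has dimension at most $2$. Then $Y$ has at most two simple factors of positive slope, so it has at most three distinct slopes. If there are three, the slopes are
$$
(1,\tfrac12,\tfrac12,0,0,0),\quad(1,\tfrac13,\tfrac13,\tfrac13,0,0),\quad(1,\tfrac14,\tfrac14,\tfrac14,\tfrac14,0)\quad{\rm or}\quad(\tfrac12,\tfrac12,\tfrac13,\tfrac13,\tfrac13,0).
$$

Suppose that $H\neq SL(U)$. A list as in Lemma \ref{shapes} has at least two distinct values. If it has exactly three, they form an arithmetic progression, and this holds only for the first of the four lists above. If it has exactly two, we are in case (i), and both values have multiplicity three. The two slopes then lie in $\frac13\ZZ$ and have sum at most $2/3$. This gives the first two lists in (\ref{exc}).
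\qed

\section{Tate classes}

\subsection{Theorem.}\label{prod}
Let $A_1,\ldots,A_r$ be abelian varieties over $k$. Assume that each $\End^0(A_i)$ is an imaginary quadratic field $K_i$, and that $A_i$ is balanced. Assume also that each $A_i$ either has dimension at most five or is a split sixfold. Let $E$ be a supersingular elliptic curve.

Then the Tate conjecture holds, in every codimension and for every $\ell\neq p$, for all products
$$
X=A_1^{e_1}\times\ldots\times A_r^{e_r}\times E^{e}.
$$

\ts
We may assume that the $A_i$ are pairwise non-isogenous over $\kappa$. Let $U_i$ be as in \ref{setup}, of dimension $m_i$. Let $\Gamma\subset\prod SL(U_i)$ be the Zariski closure of the image of the Galois group, which we may assume to be connected. By Proposition \ref{big} it maps onto each factor.

Suppose that $\Gamma$ is a proper subgroup. By Goursat's lemma for simple Lie algebras, the image of ${\rm Lie}(\Gamma)$ in some $sl(U_i)\times sl(U_j)$, with $i\neq j$, is the graph of an isomorphism. Then $U_j$ is isomorphic to $U_i$ or to $U_i^*$ as a representation of $\Gamma$. By the theorem of Zarhin and Mori, the simple varieties $A_i$ and $A_j$ are isogenous, a contradiction. Hence $\Gamma=\prod SL(U_i)$.

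Since $\eta^2=\Ql(-1)$, the Tate classes of $X$ are the $\Gamma$-invariants of even degree in the exterior algebra of
$$
H^1(X)\otimes\eta^{-1}=\bigoplus_i(U_i\oplus U_i^*)^{e_i}\;\oplus\;\Ql^{\,2e}.
$$
By the first fundamental theorem for the special linear group, the algebra of invariants is generated by:
\begin{enumerate}
\item[(a)] the identity tensors in $U_i\otimes U_i^*$, for any choice of copies of $U_i$ and $U_i^*$;
\item[(b)] the alternating tensors in $U_i^{\otimes m_i}$ and $(U_i^*)^{\otimes m_i}$, for any choice of copies, repetitions allowed;
\item[(c)] the classes in $H^1(E^e)$.
\end{enumerate}

The classes (a) are Tate classes of degree two, so they are algebraic by Zarhin and Mori. A class (b) is a linear combination of classes $f^*w$, with $w\in W(A_i)$ and $f:X\rightarrow A_i$ a homomorphism. In fact, if $p_1,\ldots,p_{m_i}$ are the projections to the chosen copies, it is a multiple of
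$$
\sum_{I\subset\{1,\ldots,m_i\}}(-1)^{m_i-\sharp I}\Big(\sum_{j\in I}p_j\Big)^*w,\qquad w=w_\sigma(A_i)\ \ {\rm or}\ \ w_{\bar\sigma}(A_i).
$$
For $m_i=4$ and $m_i=6$ these classes are algebraic by Theorem \ref{weil}.

The remaining generators have odd degree. Call a class $\alpha$ of odd degree on a variety $T$ {\em good} if $\alpha\otimes u$ is algebraic on $T\times E$ for all $u\in H^1(E)$. Linear combinations and pull-backs of good classes are good. The classes (c) are good by \ref{ss}.

Let $m_i=3$ or $5$. Since $A_i$ is balanced and $m_i$ is odd, $p$ does not split in $K_i$. By Theorem \ref{weil}, $w_\sigma(A_i)\otimes w_\sigma(E)$ is algebraic. Applying $\End(E)\otimes\Ql$ to the second factor, we see that $w_\sigma(A_i)$ is good. The same holds for $\bar\sigma$. Thus all generators of odd degree are good.

Finally, let $\alpha$ and $\beta$ be good classes on $X$. Choose $u,u'\in H^1(E)$ such that $uu'$ is the class of a point. The push-forward of $(\alpha\otimes u)(\beta\otimes u')$ to $X$ is $\pm\alpha\beta$, so $\alpha\beta$ is algebraic. A monomial of even degree in the generators has an even number of factors of odd degree. Hence it is algebraic.
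\qed

\subsection{Theorem.}\label{main}
Let $A$ be an abelian sixfold over a finitely generated field of characteristic $p>0$, whose geometric endomorphism algebra is an imaginary quadratic field $K$. Then the Tate conjecture holds for all powers of $A$ and all $\ell\neq p$, except possibly in the following two cases:
\begin{enumerate}
\item $A$ is balanced and not split;
\item $p$ splits in $K$ and, for one of the primes $\gp$ over $p$, the $\gp$-slopes are as in (\ref{exc}).
\end{enumerate}
In particular, it holds whenever $p$ is inert or ramified in $K$ and $A$ is split.

\ts
If $A$ is balanced and split, this is Theorem \ref{prod}. If $A$ is not balanced and we are not in case (2), then $G=GL(U)$ by Proposition \ref{unb}. The invariants of $GL(U)$ in the exterior algebra of $(U\oplus U^*)^e$ are generated in degree two, so they are algebraic by Zarhin and Mori.
\qed

\subsection{Example.}\label{ex}
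Let $p$ be an odd prime which is inert in $K$. Consider the moduli scheme, with a level structure, of polarized sixfolds with an action of the ring of integers of $K$ and with hermitian form ${\rm diag}(1,1,1,1,1,-1)$. It is smooth of relative dimension five at $p$. It has a toroidal compactification whose boundary is a relative divisor with normal crossings \cite{L}. So the geometric $\ell$-adic monodromy of a component of the special fibre is the same as in characteristic zero, where it is Zariski dense in $SL_6$.

The generic sixfold $A$ of such a component therefore has $\End^0(A)=K$. It is balanced, and it is split since $(-1)^3\det=1$. Its Weil classes are not polynomials in divisor classes, because the Picard number is one. They are algebraic by Theorem \ref{weil}, and all powers of $A$ satisfy the Tate conjecture.

The isogeny in Proposition \ref{lift} is needed here. A lift of $A$ with all its endomorphisms has signature $(5,1)$, and its Weil classes have Hodge types $(5,1)$ and $(1,5)$. They give Hodge classes only after multiplication by classes on another variety, for instance the fourth power of a CM elliptic curve. That product is a tenfold of Weil type, which is beyond the range of Theorem \ref{markman}. In the same way, Theorem \ref{prod} applies to the generic fivefolds of signature $(4,1)$ and to their products with $E$, with no condition on the discriminant.

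\end{document}
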